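# A short proof of Piterman's theorems on the symplectic frame complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short elementary proofs of Piterman's theorems on the frame complex of a symplectic space and on the spectrum of its orthogonality graph. A flag of invariant subspaces replaces a table of intersection numbers and a computer calculation. We also lower the threshold for failure of the Cohen–Macaulay property from about $q^4$ to $2q+2$.

## 1. Results

Let $(V,\omega)$ be a symplectic space of dimension $2n$ over a field $K$. *Points* and *planes* are subspaces of dimension 1 and 2. A plane is either *isotropic*, meaning that $\omega$ vanishes on it, or non-degenerate. We call the non-degenerate planes *vertices*.

A *frame* is a set of pairwise orthogonal vertices. The frames form a simplicial complex $F(V)$, whose 1-skeleton is the *orthogonality graph*. Let $\widehat F(V)$ be the poset of frames of size different from $0$ and $n-1$. For $n=1$ both are a single point, so we assume $n\ge2$.

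**Theorem A.**

1. $F(V)$ is connected if and only if $n\ge3$.
2. If $n\ge5$, then $F(V)$ is simply connected.
3. If $K=\mathbb F_q$ and $n<q+3$, then $\widehat F(V)$ is Cohen–Macaulay over every field of characteristic $0$.
4. If $K=\mathbb F_q$ and $n\ge 2q+2$, then $\widehat F(V)$ is not Cohen–Macaulay over any field.

For $K=\mathbb F_q$ put
$$t=q^{2n-4},\qquad d=d_n=\frac{t(q^2t-1)}{q^2-1},\qquad c=\frac{q^{2n}-1}{q^2-1}.$$

**Theorem B.** Let $K=\mathbb F_q$. For $n=2$ the orthogonality graph has eigenvalues $\pm1$. For $n\ge3$ its spectrum is as follows.

| eigenvalue | multiplicity |
|---|---|
| $d$ | $1$ |
| $\pm q^{3n-6}$ | $\frac12\big((q+1)c-1\pm q^n\big)$ |
| $q^{2n-5}$ | $c\,q^3(t-1)/(q^2-1)$ |
| $q^{2n-4}$ | $c\,(q-2)(q^2t-1)/(2q-2)$ |
| $-q^{2n-4}$ | $c\,q\,(q^2t-1)/(2q+2)$ |

### Previous work

Theorem A is the main theorem of Piterman [P, Theorem 1.1], except that part 4 is stated there under the hypothesis
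$$n>q^2(q^2+1)+\frac{n(n-2)}{q^4(q^4+q^2+1)},$$
which implies ours. The list of eigenvalues is [P, Theorem 1.2]. That work follows the treatment of unitary spaces by Piterman and Welker [PW], and I know of no other proof of the full theorem.

The proof in [P] sorts pairs of vertices into six classes and determines the resulting $6\times6$ matrix of intersection numbers. It then finds the eigenvalues with Maple and applies Garland's method [G].

Connectivity theorems for closely related posets over rings are proved, with more machinery, by Charney [C] and by van der Kallen and Looijenga [KL]. The association scheme on the vertices is studied in [BHSW]. I have not compared Theorem B with the tables there, and I claim no priority for the multiplicities.

### What is new

- **The eigenvalues (§3).** This is the main simplification. One counting formula and three short identities replace Sections 3–5 of [P].
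- **Connectivity (§2).** A single construction, the *bridge*, replaces the special arguments of [P] for $n=3$ and $n=5$. The reduction of simple connectivity to 4-cycles follows [P].
- **A linear bound in part 4 (§4.3).** In place of the face count in [P] we count orbits. This shows that the range in part 3 is optimal up to a factor of two.
- **A correction (§5).** For $q=2$ and $n\ge3$, the value $+q^{2n-4}$ listed in [P, Theorem 1.2] has multiplicity zero. This does not affect Theorem A.

We use only linear algebra, Witt's extension theorem and basic simplicial topology. The required case of Garland's argument is proved in §4.2. Theorem A does not depend on §5.

## 2. Connectivity: parts 1 and 2

For a subspace $U\le V$, let $g(U)$ be half the rank of $\omega|_U$, and let $F(U)$ be the complex of frames in $U$. Thus $U$ contains a vertex if and only if $g(U)\ge1$. For a vertex $S\le U$ and a vector $v\in V$,
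$$g(U\cap S^\perp)=g(U)-1,\qquad g(U\cap v^\perp)\ge g(U)-1. \tag{1}$$
The first holds because $U=S\oplus(U\cap S^\perp)$. The second holds because deleting a row and a column of a matrix lowers its rank by at most two.

Say that vertices $S,T$ *meet* if $S\cap T\ne0$. If $S,T\le U$ meet, then $S+T=S+Kv$ for some $v$, so
$$g(U\cap S^\perp\cap T^\perp)\ge g(U)-2. \tag{2}$$

If vertices $S,T$ are not orthogonal, choose $x\in S$ and $y\in T$ with $\omega(x,y)\neq0$. Then $\langle x,y\rangle$ is a vertex that lies in $S+T$ and meets both $S$ and $T$. We call it a *bridge*.

**Lemma 1.** If $g(U)\ge3$, then $F(U)$ is connected.

*Proof.* By (2), vertices that meet have a common neighbour. Any two vertices are adjacent or have a bridge. ∎

For $n=2$ the only neighbour of $S$ is $S^\perp$. So the graph is a perfect matching, with eigenvalues $\pm1$. It has more than one edge, because every vector lies in a vertex and $V\neq S\cup S^\perp$. This proves part 1, and Theorem B for $n=2$.

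*Proof of part 2.* Let $n\ge5$. We first show that any two edge paths $SPT$ and $SQT$ are homotopic with endpoints fixed.

- If $S\perp T$, both are homotopic to the edge $ST$.
- If $S$ and $T$ meet, then (2) and Lemma 1 give a path from $P$ to $Q$ in $F(S^\perp\cap T^\perp)$. Each of its edges spans a triangle with $S$ and a triangle with $T$, which gives the homotopy.
- Otherwise take a bridge $B$. It lies in $S+T$, so it is adjacent to $P$ and $Q$. The previous case, used twice, gives $SPT\simeq SPBPT\simeq SQBQT\simeq SQT$.

Now fix a vertex $S$. For every edge $TT'$, (1) gives $g(T^\perp\cap T'^\perp\cap S^\perp)\ge n-4\geq1$. So some vertex $P$ is adjacent to $S$, $T$ and $T'$. In particular, every vertex $T$ is reached from $S$ by a path of length two, and all such paths have the same homotopy class $\gamma_T$. Moreover,
$$\gamma_T\cdot TT'\simeq SPTT'\simeq SPT'\simeq\gamma_{T'}.$$
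Hence $\gamma_S\cdot\ell\simeq\gamma_S$ for every edge loop $\ell$ at $S$, so $\ell$ is null-homotopic. ∎

## 3. The eigenvalues

From now on $K=\mathbb F_q$, and in this section $n\ge3$. Let $X$ be the set of vertices and $A$ the adjacency operator on $\mathbb R^X$, so that $(Af)(S)=\sum_{T\perp S}f(T)$. The letters $p,r$ denote points, and $R$ denotes an isotropic plane. We write $[\,\cdot\,]$ for the indicator of a condition.

For a subspace $U$, define functions on $X$ by
$$e_U(S)=[U\le S],\qquad \chi_U(S)=[U\perp S].$$
Counting the points of $S$ and of $S\cap p^\perp$ gives
$$\sum_r e_r=(q+1)\mathbf 1,\qquad \sum_{r\perp p}e_r=\mathbf 1+q\chi_p. \tag{3}$$
So the subspaces
$$L_0=\mathbb R\mathbf 1,\qquad L_1=\operatorname{span}\{e_p\},\qquad L_2=L_1+\operatorname{span}\{\chi_R\}$$
are nested, and $L_1$ contains every $\chi_p$.

**Proposition 2.** These subspaces are $A$-invariant, and
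$$A=d\ \text{ on }L_0,\qquad A^2=t^3\ \text{ on }L_1/L_0,\qquad A=t/q\ \text{ on }L_2/L_1,\qquad A^2=t^2\ \text{ on }\mathbb R^X/L_2 .$$

*Proof.* Let $Z$ be a subspace, with radical $\operatorname{rad}Z=Z\cap Z^\perp$. A point of $Z$ outside the radical lies in
$$\frac{|Z|-|Z|/q}{q^2-q}=\frac{|Z|}{q^2} \tag{4}$$
vertices contained in $Z$. A point in the radical lies in none. Each vertex has $q+1$ points, so the number of vertices in $Z$ is
$$h(Z)=\frac{|Z|\,\big(|Z|-|\operatorname{rad}Z|\big)}{q^2(q^2-1)}.$$

By definition, $(A\chi_U)(S)=h\big((S+U)^\perp\big)$. Let $U'$ be the projection of $U$ to $S^\perp$ along $S$. Then $(S+U)^\perp$ is the orthogonal space of $U'$ inside $S^\perp$. It has $q^2t/|U'|$ elements and the same radical as $U'$. Therefore
$$(A\chi_U)(S)=\begin{cases}
d & \text{if } U'=0,\\
d-t^2 & \text{if $U'$ is a point},\\
d_{n-1} & \text{if $U'$ is a vertex},\\
d_{n-1}-t/q^2 & \text{if $U'$ is an isotropic plane}.
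\end{cases} \tag{5}$$
Taking $U=0$ gives $A\mathbf 1=d\mathbf 1$.

*Points.* By (4) with $Z=S^\perp$, and by (5),
$$Ae_p=t\chi_p,\qquad A^2e_p=tA\chi_p=t^3e_p+t(d-t^2)\mathbf 1. \tag{6}$$
This proves the claim for $L_1/L_0$.

*Isotropic planes.* Write a basis of $R$ as $u+u',\,v+v'$, with $u,v\in S$ and $u',v'\in S^\perp$. Then $\omega(u',v')=-\omega(u,v)$. So $R'$ is a vertex exactly when $u,v$ are independent, that is, when $R\cap S^\perp=0$. It is a point exactly when $R\cap S\ne0$, and it is an isotropic plane in the remaining case. By (5), there is a constant $\kappa$ such that
$$(A\chi_R)(S)=d_{n-1}-\frac t{q^2}\,[R\cap S^\perp\ne0]+\kappa\,[R\cap S\ne0].$$
Counting points in the two intersections gives
$$[R\cap S^\perp\ne0]=\sum_{p\le R}\chi_p(S)-q\chi_R(S),\qquad [R\cap S\ne0]=\sum_{p\le R}e_p(S).$$
Hence $A\chi_R\equiv(t/q)\chi_R \pmod{L_1}$.

*Vertices.* The functions $e_W$ with $W\in X$ form the standard basis of $\mathbb R^X$. Fix $W$ and put $a(S)=|S\cap W|$. Then
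$$a=\mathbf 1+(q-1)\sum_{p\le W}e_p\in L_1,\qquad |(S+W)^\perp|=t\,a(S).$$
A vector space with $z$ elements contains
$$\pi(z)=\frac{(z-1)(z-q)}{(q^2-1)(q^2-q)}$$
planes. Counting all planes in $S\cap W$, and all planes in $(S+W)^\perp$, gives
$$e_W=\pi(a),\qquad A^2e_W+\sum_{R\perp W}\chi_R=\pi(ta).$$
The polynomial $\pi(tz)-t^2\pi(z)$ has degree at most one, so $\pi(ta)-t^2\pi(a)\in L_1$. Hence $A^2e_W\equiv t^2e_W\pmod{L_2}$. ∎

Since $A$ is symmetric, its eigenvalues on $\mathbf 1^\perp\cong\mathbb R^X/L_0$ are among $\pm t^{3/2}$, $t/q$ and $\pm t$. In particular,
$$\langle Af,f\rangle\le q^{3n-6}\langle f,f\rangle\qquad\text{whenever }\ \sum_S f(S)=0. \tag{7}$$

## 4. The Cohen–Macaulay property: parts 3 and 4

### 4.1. Reduction to cohomology

A finite poset is Cohen–Macaulay over a field $E$ if, after adjoining a least element $\hat0$ and a greatest element $\hat1$, every open interval has reduced homology over $E$ only in its top dimension. This is equivalent to the definition by links, since links in the order complex are joins of such intervals.

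An $(n-1)$-frame extends to a unique $n$-frame. Making this extension, and fixing all other non-empty frames, is an order-preserving retraction $\rho$ onto $\widehat F(V)$ with $\rho(\sigma)\supseteq\sigma$. Comparable poset maps are homotopic [Q, 1.3]. So $F(V)\simeq\widehat F(V)$, as observed in [PW]. The poset $\widehat F(V)$ has dimension $n-2$.

Identify $\hat0$ with the empty frame. An interval $(\sigma,\tau)$ between frames is the face poset of a possibly empty skeleton of the simplex on $\tau\setminus\sigma$, so it has reduced homology only in its top dimension. The interval $(\sigma,\hat1)$ is empty if $|\sigma|=n$, and is otherwise isomorphic to $\widehat F(\langle\sigma\rangle^\perp)$. Writing $V_m$ for the symplectic space of dimension $2m$, we obtain:

> $\widehat F(V_n)$ is Cohen–Macaulay over $E$ if and only if $\widetilde H^{k-1}(F(V_m);E)=0$ for all $m\le n$ and $1\le k\le m-2$.

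Betti numbers over $E$ are at least those over $\mathbb R$, with equality in characteristic $0$. Let $C^k$ be the space of real alternating functions on ordered $k$-frames of $V$, with $C^0=\mathbb R$ and the usual coboundary. Then $H^k(C)=\widetilde H^{k-1}(F(V);\mathbb R)$. Parts 3 and 4 therefore follow from Propositions 3 and 4 below.

### 4.2. Vanishing

**Proposition 3.** If $n\le q+2$, then $H^k(C)=0$ for $1\le k\le n-2$.

*Proof* (Garland's argument). Represent a class by a cocycle $f$ orthogonal to all coboundaries. Orthogonality means that $f$ sums to zero in each variable when the others are fixed. The cocycle condition says that, for every vertex $T$ orthogonal to $S_1,\dots,S_k$,
$$f(S_1,\dots,S_k)=\sum_{j=1}^k f(S_1,\dots,S_{j-1},T,S_{j+1},\dots,S_k).$$

With the other variables fixed, $S_j$ ranges over the vertices of a copy of $V_m$, where $m=n-k+1\ge3$. Let $A_j$ be the adjacency operator in this variable. Summing over the $d_m$ choices of $T$ gives $d_mf=\sum_jA_jf$. By (7),
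$$d_m\langle f,f\rangle\le k\,q^{3m-6}\langle f,f\rangle .$$
But $k\le q$ and $m\ge3$, so $kq^{3m-6}\le q^{3m-5}\le q^{4m-8}<d_m$. Hence $f=0$. ∎

### 4.3. Non-vanishing

**Proposition 4.** If $n=2q+2$, then $H^k(C)\ne0$ for some $k$ with $1\le k\le n-2$.

*Proof.* The *type* of a pair of vectors $(u,v)$ in $V_m$ is its isometry class. By Witt's theorem, the type is determined by $\omega(u,v)$ and the linear relations between $u$ and $v$. There is one type of rank 0, and there are $q+1$ types of rank 1. In rank 2 the value $\omega(u,v)$ is arbitrary if $m\ge2$, and is any non-zero scalar if $m=1$. So the number of types is
$$o_1=2q+1,\qquad o_m=2q+2\quad(m\ge2).$$

Let $D^k$ be the space of real $\operatorname{Sp}(V)$-invariant functions $f(S_1,\dots,S_k;u,v)$ of an ordered frame and two vectors that are alternating in the $S_i$. Averaging over the group shows that the complex $D$ is a direct summand of $C\otimes\mathbb R^{V\times V}$. So $H^k(D)\neq0$ implies $H^k(C)\ne0$.

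Project $(u,v)$ to each of $S_1,\dots,S_k$ and to their common orthogonal complement. The resulting $k+1$ types classify the orbit of $(S_1,\dots,S_k;u,v)$, and they can be prescribed independently. Permuting the $S_i$ permutes the first $k$ types. Hence $D^k=0$ for $k>2q+1$, and otherwise
$$\dim D^k=\binom{2q+1}{k}o_{n-k}.$$
Here $o_{n-k}=2q+2$ except at $k=2q+1$, where it is one less. Thus
$$\sum_k(-1)^k\dim D^k=(2q+2)(1-1)^{2q+1}+1=1 .$$
So $H^k(D)\ne0$ for some even $k$, and necessarily $k\le2q=n-2$. Finally $k\ne0$, because $F(V)$ is non-empty. ∎

This completes the proof of Theorem A.

## 5. Multiplicities: proof of Theorem B

Let $n\ge3$. Proposition 2 gives the possible eigenvalues, and we find their multiplicities from traces.

First, the $e_p$ are linearly independent. Suppose that $\sum_r\lambda_re_r=0$, and fix $p$. Let $\beta$ be the sum of the $\lambda_r$ with $r\perp p$ and $r\ne p$. Let $\gamma$ be the sum of those with $r\not\perp p$. Sum the relation over all vertices, over the vertices in $p^\perp$, and over the vertices containing $p$. By (4), we get
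$$\lambda_p+\beta+\gamma=0,\qquad \beta=0,\qquad q^{2n-2}\lambda_p+\gamma=0 .$$
So $\lambda_p=0$, and $\dim L_1$ is the number of points, $(q+1)c$.

By (3), the coefficient of $e_p$ in both $\mathbf 1$ and $\chi_p$ is $1/(q+1)$. By (6), the traces of $I,A,A^2$ on $L_1$ are therefore
$$(q+1)c,\qquad ct,\qquad ct(d+qt^2).$$
Thus the multiplicities of $\pm t^{3/2}$ have sum $(q+1)c-1$ and difference $(ct-d)/t^{3/2}=q^n$, as claimed.

The graph is $d$-regular with $h(V)=q^2tc$ vertices. So the traces of $I,A,A^2$ on $\mathbb R^X$ are $q^2tc$, $0$ and $q^2tcd$. Let $x,y,z$ be the multiplicities of $t,-t,t/q$. Subtracting the traces on $L_1$ gives
$$\begin{aligned}
x+y+z&=c\,(q^2t-q-1),\\
x-y+z/q&=-c,\\
x+y+z/q^2&=c\,(q^2t-qt-1).
\end{aligned}$$
The first and third equations give $z=cq^3(t-1)/(q^2-1)$. Then
$$x=\frac{c\,(q-2)(q^2t-1)}{2(q-1)},\qquad y=\frac{c\,q\,(q^2t-1)}{2(q+1)} .$$
This proves Theorem B. ∎

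Every multiplicity is positive except that of $+q^{2n-4}$ when $q=2$. In that case the sixth class of pairs in [P] is empty. For example, when $q=2$ and $n=3$, the graph has 336 vertices, and its eigenvalues $20,\,8,\,-8,\,2,\,-4$ have multiplicities $1,\,35,\,27,\,168,\,105$.
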